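\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\BoC}{\mathbf{C}}
\newcommand{\BoQ}{\mathbf{Q}}
\newcommand{\BoR}{\mathbf{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\pt}{\mathrm{pt}}
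\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the cohomological Mackey formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Hennecart's Mackey formula for the critical cohomology of a representation of a reductive group with an arbitrary invariant potential. We multiply the shuffle formula for induction by the product of the positive roots instead of inverting the roots. This loses no information, even in the presence of torsion, and the Mackey formula follows by grouping the terms of a sum over a Weyl group. No equivariant localization theorem is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
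\tableofcontents

\section{Introduction}

\subsection{Critical cohomology of equivariant Landau--Ginzburg models}
Let $V$ be a representation of a reductive group $G$ and let $f\colon V\to\BoC$ be an invariant function. The roots of $G$ and the weights of $V$ cut out a real hyperplane arrangement. Each flat $F$ of this arrangement determines a Levi subgroup $G^F$, with Weyl group $\sfW^F$, and a fixed subspace $V^F$. We write $\CH_F$ for the $G^F$-equivariant vanishing cycle cohomology of $(V^F,f)$. To each cell $C$ whose span $\spn{C}$ contains $F$, Hennecart \cite{hennecart} attaches an induction morphism $\Ind_C^F$ and a localized restriction morphism $\Res_F^C$ between $\CH_{\spn C}$ and $\CH_F$. For quivers with potential, these are the product of Kontsevich and Soibelman \cite{ks} and the coproduct of Davison \cite{davison}. The main theorem of \cite{hennecart} expands $\Res\circ\Ind$ as a sum over double cosets. Our purpose is to give a simpler proof of this theorem, under the same hypotheses.

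\subsection{Shuffle formulas and torsion}
For $f=0$, the spaces $\CH_F$ are rings of invariant polynomials and induction is a sum over a Weyl group with roots in the denominators. The Mackey formula then amounts to regrouping this sum. For general $f$, the same shuffle formula holds after the roots are inverted \cite[Proposition~4.7]{hennecart}. This is not enough, because inverting the roots may kill $\CH_F$ altogether \cite[Remark~7.8]{hennecart}.

Our observation is that the elementary argument can be saved. Let $\CT_F\supseteq\CH_F$ be the analogue of $\CH_F$ for a maximal torus, and let $\delta_F$ be the product of the positive roots of $G^F$. A single factor $\delta_F$ clears all the denominators of the shuffle formula. Moreover, although $\delta_F$ may act nilpotently on $\CT_F$, the map
\[
 \CH_F\longrightarrow\CT_F,\qquad m\longmapsto\delta_Fm
\]
is always injective. Finally, the roots that occur in the definition of $\Res_F^{C}$ are exactly those of $\delta_F/\delta_{\spn C}$. So a single factor is also enough for the composition $\Res\circ\Ind$.

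\subsection{Main results}
The notation is set up in \S\S\ref{section:coxeter}--\ref{section:mackey}. In brief, $C\preceq F$ means that $F\subset\spn C$, the cell $C\circ C'$ is the Tits product, and the braiding $\tau$ is multiplication by a ratio of Euler classes.

\subsubsection{Shuffle formula}
Let $J_C^F$ be the induction morphism for the maximal torus, and let $g_{C,F}$ be the product of the roots of $G^F$ that are negative on $C$. It divides $\delta_F$.

\begin{proposition}[=Proposition~\ref{proposition:shuffle}]
For $C\preceq F$ and $a\in\CH_{\spn C}$, the following holds in $\CT_F$, with nothing inverted:
\[
 \delta_F\Ind_C^F(a)=\sum_{w\in\sfW^F/\sfW^{\spn C}}\frac{\delta_F}{g_{wC,F}}\,J_{wC}^F(wa).
\]
\end{proposition}

\subsubsection{Mackey formula}
Applying this identity once to $G^F$ and once to $G^{\spn{C'}}$, we obtain \cite[Theorem~7.7]{hennecart}.

\begin{theorem}[Mackey formula = Theorem~\ref{theorem:mackey}]
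\label{theorem:intro}
For any $(G,V,f)$, any auxiliary torus, any flat $F$ and any cells $C,C'\preceq F$,
\[
 \Res_F^{C'}\circ\Ind_C^F=\sum_{w\in\sfW^{\spn{C'}}\backslash\sfW^F/\sfW^{\spn C}}
 \Ind_{C'\circ\dot wC}^{\spn{C'}}\circ\,\tau_{\dot wC\circ C',F}^{C'\circ\dot wC,F}\circ\Res_{\spn{\dot wC}}^{\dot wC\circ C'}\circ\,\dot w .
\]
\end{theorem}

The version for three cells, \cite[Theorem~1.6]{hennecart}, is Corollary~\ref{corollary:threecells}.

\subsection{Connection to other works}
To our knowledge, the only earlier proof of Theorem~\ref{theorem:intro} in this generality is the one in \cite{hennecart}. It gets around the torsion by inverting only the roots outside $G^{\spn{C'}}$. For this, it describes the fixed components of a cocharacter on a partial flag variety together with their normal bundles, and analyses stabilizers in order to apply the localization theorem with constructible coefficients of \cite{gkm}. It then computes an excess intersection of vector bundles over each component, and removes the localization by an Atiyah--Bott argument. Of these steps, only the excess formula remains here, and only for two linear subspaces of a representation of a torus. We deduce that case directly from the Thom isomorphism. The other steps are replaced by the Leray--Hirsch theorem and a degree count.

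The case of quivers with potential is due to Davison \cite{davison}, who works with a localized shuffle description. Versions for vertex coproducts are proved in \cite{latyntsev,jkl}, and an orthosymplectic version is studied in \cite{dl}. Bu and Hennecart \cite{bh} prove a Mackey formula of a different kind: a filtration of a composition of functors on sheaves, obtained by stratifying a Steinberg stack.

Our tools are classical. Pushforward along a flag bundle was expressed as an antisymmetrization by Borel and Hirzebruch \cite[Theorem~20.3]{borelhirzebruch}; see also Brion \cite{brion}, and Tu \cite{tu}, where the reduction to characteristic classes by Leray--Hirsch is spelled out. Lemma~\ref{lemma:flag} is this formula with vanishing cycle coefficients. The idea of comparing a group with its maximal torus through anti-invariant classes and products of roots appears in the work of Ellingsrud and Str{\o}mme \cite{es} and of Martin \cite{martin} on the cohomology of quotients. The final regrouping of cosets is the one familiar from finite groups. What we add is that these tools suffice for Theorem~\ref{theorem:intro}, torsion included. We take the definitions from \cite{hennecart} and use none of its results.

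\subsection{Organization of the paper}
In \S\ref{section:cohomology}, we prove two lemmas that contain all the geometry. In \S\ref{section:coxeter}, we fix the combinatorial notation. In \S\ref{section:indres}, we define induction and restriction and rewrite the two lemmas in these terms. The Mackey formula is proved in \S\ref{section:mackey}, and \S\ref{section:examples} gives two examples.

\subsection{Conventions and Notations}
\begin{enumerate}
 \item We work over $\BoC$, with rational coefficients. The group $G$ is connected reductive, with Lie algebra $\Fg$, maximal torus $T$ and Weyl group $\sfW$. Representations are finite-dimensional.
 \item An auxiliary torus $T'$, possibly trivial, acts linearly on $V$, commutes with $G$ and preserves $f$. It acts trivially on $\Fg$. It is present throughout but left out of the notation. Thus $[X/K]$ is the quotient stack of $X$ by $K\times T'$, and
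 \[
  \HO_K(X,f)\coloneqq\HO^*_{K\times T'}(X,\varphi_{f|_X}\BoQ_X),
 \]
 where the vanishing cycle functor $\varphi$ is normalized so that $\varphi_0$ is the identity.
 \item We put $R=\HO^*_{T\times T'}(\pt)$, a polynomial ring, so that $\HO^*_{G\times T'}(\pt)=R^{\sfW}$. The Euler class $\Eu(U)\in R$ of a representation $U$ of $T\times T'$ is the product of its weights.
 \item A fraction of elements of $R$ is always simplified in the fraction field of $R$ \emph{before} it acts on a cohomology class.
 \item We omit Tate twists. An equality between morphisms of (monodromic) mixed Hodge structures can be checked on the underlying vector spaces, so it suffices to work with constructible complexes.
\end{enumerate}

\section{Equivariant cohomology and vanishing cycles}
\label{section:cohomology}

\subsection{Functoriality of vanishing cycles}
We recall the standard formalism; see \cite[\S4.2]{dimca} for vanishing cycles and \cite{bl} for equivariant sheaves. Let $h\colon\FX\to\FY$ be a morphism of smooth quotient stacks and let $f$ be a function on $\FY$. Write
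\[
 \Gamma_f\coloneqq\HO^*(\FY,\varphi_f(-)).
\]
The pullback $h^*$ in critical cohomology comes from the unit $\BoQ_\FY\to h_*\BoQ_\FX$ and the exchange morphism $\varphi_fh_*\to h_*\varphi_{f\circ h}$. Suppose that $h$ is proper and representable. Then the exchange morphism is invertible, so the critical cohomology of $\FX$ is $\Gamma_f(h_*\BoQ_\FX)$. The pullback, the multiplication by a class $r\in\HO^*(\FX)$ and the pushforward are obtained by applying $\Gamma_f$ to the unit, to $r$ and to the Gysin morphism in
\begin{equation}
\label{equation:threemaps}
 \BoQ_\FY\longrightarrow h_*\BoQ_\FX\xrightarrow{\ r\ }h_*\BoQ_\FX\longrightarrow\BoQ_\FY ,
\end{equation}
where shifts are omitted. The composite \eqref{equation:threemaps} is the ordinary pushforward $h_*(r)\in\HO^*(\FY)$, whence the projection formula
\begin{equation}
\label{equation:projection}
 h_*(r\cdot h^*m)=h_*(r)\cdot m .
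\end{equation}

Pullbacks and pushforwards are $\HO^*(\FY)$-linear and compatible with composition. Vanishing cycles commute with smooth pullback. Hence pushforward along an equivariant closed immersion commutes with restriction of the group, and restriction from a Borel subgroup to its maximal torus is an isomorphism. If $K\supseteq T$ acts on $(X,f)$, then $N_K(T)/T$ acts on $\HO_T(X,f)$ by transport of structure. This action satisfies $w(rm)=w(r)w(m)$ for $r\in R$, and it fixes the classes restricted from $\HO_K(X,f)$.

\subsection{Flag bundles}
Let $\delta\in R$ be a product of roots of $G$ containing exactly one root from each pair $\pm\alpha$. It is unique up to sign, and $w\delta=\sgn(w)\delta$. An anti-invariant polynomial vanishes on every root hyperplane, so it is divisible by $\delta$.

Let $T\subset B\subset P\subset G$ be a Borel and a parabolic subgroup, with Lie algebras $\Fb$ and $\Fp$, and put $\sfW_P=N_P(T)/T$. We use two classical facts. The characteristic map $\HO_T^*(\pt)\to\HO^*(G/B)$ is surjective \cite{borel}, and $P/B$ has Euler characteristic $|\sfW_P|$ by the Bruhat decomposition.

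\begin{lemma}
\label{lemma:flag}
Let $X$ be a representation of $G\times T'$ with an invariant function $f$.
\begin{enumerate}[(a)]
 \item The map $\HO_G(X,f)\to\HO_T(X,f)$ given by restriction followed by multiplication by $\delta$ is injective. In particular, we may regard $\HO_G(X,f)$ as a subspace of $\HO_T(X,f)$ by restriction.
 \item Let $\pi\colon[X/P]\to[X/G]$ be the projection and let $b\in\HO_P(X,f)$. Then, in $\HO_T(X,f)$,
 \[
  \delta\,\pi_*b=\sum_{w\in\sfW/\sfW_P}\frac{\delta}{w\Eu(\Fg/\Fp)}\,wb ,
 \]
 and the coefficients lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\HO_B(X,f)$ with $\HO_T(X,f)$. Consider $\sigma\colon[X/B]\to[X/P]$ and $\rho=\pi\circ\sigma$, which are fibre bundles with fibres $P/B$ and $G/B$. We may take $\delta=\Eu(\Fg/\Fb)$, and we put $\delta_P=\Eu(\Fp/\Fb)$. These are the Euler classes of the relative tangent bundles, so
\[
 \rho_*\delta=|\sfW|,\qquad\sigma_*\delta_P=|\sfW_P| .
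\]
In particular, $\delta$ spans the top cohomology of $G/B$. Choose homogeneous $r_1,\dots,r_n\in R$ lifting a basis of $\HO^*(G/B)$, with $r_n=\delta$ and $\deg r_s<\deg\delta$ for $s<n$. They define a morphism $\bigoplus_s\BoQ[-\deg r_s]\to\rho_*\BoQ$ on $[X/G]$, which is an isomorphism on stalks. Applying $\Gamma_f$, we find that every $x\in\HO_T(X,f)$ can be written uniquely as
\[
 x=\sum_{s=1}^nr_s\,\rho^*m_s,\qquad m_s\in\HO_G(X,f).
\]
Since $r_n=\delta$, uniqueness gives (a).

We claim that
\begin{equation}
\label{equation:antisymmetrization}
 \delta\,\rho_*x=\sum_{w\in\sfW}\sgn(w)\,wx .
\end{equation}
For $s<n$, the class $\rho_*r_s$ has negative degree, and $\sum_w\sgn(w)wr_s$ is an anti-invariant polynomial of degree less than $\deg\delta$. So both vanish. By \eqref{equation:projection} and the $\sfW$-invariance of the $\rho^*m_s$, each side of \eqref{equation:antisymmetrization} therefore equals $|\sfW|\,\delta\,\rho^*m_n$.

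Now take $x=\delta_P\,\sigma^*b$. By \eqref{equation:projection}, the left side of \eqref{equation:antisymmetrization} is $|\sfW_P|\,\delta\,\pi_*b$. Since $\delta=\delta_P\Eu(\Fg/\Fp)$, we have $\sgn(w)\,w\delta_P=\delta/w\Eu(\Fg/\Fp)$. The terms on the right side are thus those of (b). They depend only on the coset $w\sfW_P$, and we divide by $|\sfW_P|$.
\end{proof}

\subsection{Two linear subspaces}

\begin{lemma}
\label{lemma:subspaces}
Let $X$ be a representation of $T\times T'$ with an invariant function $f$. Let $j\colon U\hookrightarrow X$ and $i\colon Y\hookrightarrow X$ be subrepresentations, and let $i'\colon Z\hookrightarrow U$ and $j'\colon Z\hookrightarrow Y$ be the inclusions of $Z=U\cap Y$. Assume that $\Eu(Y/Z)\neq0$. Then $\Eu(Y/Z)$ divides $\Eu(X/U)$, and
\[
 i^*j_*=\frac{\Eu(X/U)}{\Eu(Y/Z)}\,j'_*\,i'^*\colon\HO_T(U,f)\longrightarrow\HO_T(Y,f).
\]
\end{lemma}

\begin{proof}
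Regard $\BoQ_U$, $\BoQ_Y$ and $\BoQ_Z$ as sheaves on $[X/T]$. The maps $i^*j_*$ and $j'_*i'^*$ are obtained by applying $\Gamma_f$ to the composites of restriction and Gysin morphisms
\[
 \eta\colon\BoQ_U\to\BoQ_X\to\BoQ_Y,\qquad\theta\colon\BoQ_U\to\BoQ_Z\to\BoQ_Y ,
\]
with shifts omitted. Since $i^*\BoQ_U=\BoQ_Z$, adjunction gives
\[
 \Hom^*(\BoQ_U,\BoQ_Y)=\Hom^*(\BoQ_Z,\BoQ_Y)=\HO^*_{T\times T'}(Y,Y\smallsetminus Z).
\]
This is the free $R$-module generated by the Thom class, which corresponds to $\theta$. Hence $\eta=c\,\theta$ for some $c\in R$, and so $i^*j_*=c\,j'_*i'^*$. To find $c$, apply $\eta$ and $\theta$ to the class $1$ in the ordinary equivariant cohomology of $U$. This gives $\Eu(X/U)=c\Eu(Y/Z)$ in the domain $R$.
\end{proof}

\section{The Coxeter complex}
\label{section:coxeter}

\subsection{Cells and flats}
In this section, a \emph{weight} is a weight of $V\oplus\Fg$. Through its $T$-component, it is a linear form on $\Fh_\BoR=\mathrm{X}_*(T)\otimes\BoR$. A \emph{cell} is a nonempty subset of $\Fh_\BoR$ obtained by prescribing the sign ($+$, $-$ or $0$) of every weight. A \emph{flat} is the common kernel of a set of weights. The span $\spn C$ of a cell $C$ is the flat cut out by the weights vanishing on $C$. For cells $C,C'$ and flats $F,F'$, we write
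\[
 C\preceq C'\iff C'\subset\overline C,\qquad C\preceq F\iff F\subset\spn C,\qquad F'\preceq F\iff F\subset F' .
\]

Let $V^F$ be the sum of the weight spaces of $V$ whose weight vanishes on $F$. For $C\preceq F$, let $V^{C\geq0,F}$ and $V^{C<0,F}$ be the parts of $V^F$ where the weight is nonnegative, respectively negative, on $C$. We use the same notation for $\Fg$. Let $G^F\subset G$ be the Levi subgroup with Lie algebra $\Fg^F$, and $\sfW^F$ its Weyl group. Let $G^{C\geq0,F}\subset G^F$ be the parabolic subgroup with Lie algebra $\Fg^{C\geq0,F}$. Its Levi factor is $G^{\spn C}$.

\subsection{Tits product}
The \emph{Tits product} $C\circ C'$ is the cell containing $\lambda+\varepsilon\lambda'$, for $\lambda\in C$, $\lambda'\in C'$ and small $\varepsilon>0$. Thus the sign of a weight on $C\circ C'$ is its sign on $C$ if that is nonzero, and its sign on $C'$ otherwise. The product is $\sfW$-equivariant, $C\circ C'\preceq C$, and $\spn{C\circ C'}=\spn{C'\circ C}$.

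The pointwise stabilizer in $\sfW$ of a subset of $\Fh_\BoR$ is generated by the reflections in the roots vanishing on that subset \cite[Theorem~1.12]{humphreys}. Therefore $\sfW^F$ is the pointwise stabilizer of $F$, and
\begin{equation}
\label{equation:stabilizer}
 \sfW^{\spn{C\circ C'}}=\sfW^{\spn C}\cap\sfW^{\spn{C'}} .
\end{equation}

\subsection{Euler classes}
For $C\preceq F$, we put
\[
 v_{C,F}=\Eu(V^{C<0,F}),\qquad g_{C,F}=\Eu(\Fg^{C<0,F}),\qquad k_{C,F}=\frac{v_{C,F}}{g_{C,F}} .
\]
These are nonzero, and $w\in\sfW$ acts on them by replacing $(C,F)$ with $(wC,wF)$. In particular they are $\sfW^{\spn C}$-invariant. The sign rule for the Tits product gives, for every cell $C'$,
\begin{equation}
\label{equation:multiplicativity}
 v_{C\circ C',F}=v_{C,F}\,v_{C\circ C',\spn C},\qquad\text{and likewise for $g$ and $k$.}
\end{equation}
We write $\delta_F$ for the polynomial $\delta$ of the group $G^F$, with either choice of sign.

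\section{The induction and restriction morphisms}
\label{section:indres}

\subsection{Critical cohomology}
For a flat $F$, we put
\[
 \CH_F\coloneqq\HO_{G^F}(V^F,f)\ \subset\ \CT_F\coloneqq\HO_T(V^F,f),
\]
the inclusion being that of Lemma~\ref{lemma:flag}(a). These are modules over $R^{\sfW^F}$ and $R$ respectively. The first is denoted by $\CH^{T'}_{G,V,f,F}$ in \cite{hennecart}. An element $w\in\sfW$ gives an isomorphism $w\colon\CT_F\to\CT_{wF}$, which carries $\CH_F$ to $\CH_{wF}$. It is the identity on $\CH_F$ if $w\in\sfW^F$.

For $F'\preceq F$, we denote by $i^*\colon\CT_F\to\CT_{F'}$ the pullback along $V^{F'}\subset V^F$. It commutes with the maps $w$. It restricts to the pullback $i^*\colon\CH_F\to\CH_{F'}$ along $[V^{F'}/G^{F'}]\to[V^F/G^F]$.

\subsection{Parabolic induction}
For $C\preceq F$, projection and inclusion give a diagram
\[
 [V^{\spn C}/G^{\spn C}]\xleftarrow{\ q\ }[V^{C\geq0,F}/G^{C\geq0,F}]\xrightarrow{\ p\ }[V^F/G^F],
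\]
in which $p$ is proper and representable. We have $f\circ p=f\circ q$, because $f$ is invariant and $q(x)=\lim_{t\to0}\lambda(t)x$ for a cocharacter $\lambda\in C$. The \emph{induction morphism} is
\[
 \Ind_C^F\coloneqq p_*q^*\colon\CH_{\spn C}\longrightarrow\CH_F .
\]
It is $R^{\sfW^F}$-linear. Replacing all three groups by $T$ gives an $R$-linear map $J_C^F\colon\CT_{\spn C}\to\CT_F$. By transport of structure, $wJ_C^F=J_{wC}^{wF}w$.

\begin{proposition}
\label{proposition:shuffle}
For $C\preceq F$ and $a\in\CH_{\spn C}$, we have in $\CT_F$
\[
 \delta_F\Ind_C^F(a)=\sum_{w\in\sfW^F/\sfW^{\spn C}}\frac{\delta_F}{g_{wC,F}}\,J_{wC}^F(wa).
\]
\end{proposition}

\begin{proof}
Let $P=G^{C\geq0,F}$. Factor $p$ as the closed immersion $j\colon[V^{C\geq0,F}/P]\to[V^F/P]$ followed by $\pi\colon[V^F/P]\to[V^F/G^F]$. The class $b=j_*q^*a$ restricts to $J_C^F(a)$ in $\CT_F$, and $\Eu(\Fg^F/\Fp)=g_{C,F}$. Apply Lemma~\ref{lemma:flag}(b) for the group $G^F$ to $b$.
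\end{proof}

\begin{proposition}
\label{proposition:torus}
Let $D,C'\preceq F$, and put $F'=\spn{C'}$ and $\hD=C'\circ D$. Then $v_{\hD,F'}$ divides $v_{D,F}$, and
\[
 i^*\circ J_D^F=\frac{v_{D,F}}{v_{\hD,F'}}\,J_{\hD}^{F'}\circ i^*\colon\CT_{\spn D}\longrightarrow\CT_{F'} .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma:subspaces} to $X=V^F$, $U=V^{D\geq0,F}$ and $Y=V^{F'}$. A weight of $Y$ has the same sign on $D$ and on $\hD$, so $Z=V^{\hD\geq0,F'}$. Hence $\Eu(X/U)=v_{D,F}$ and $\Eu(Y/Z)=v_{\hD,F'}\neq0$. Finally, the projection $U\to V^{\spn D}$ restricts on $Z$ to the projection onto $V^{\spn{\hD}}\subset V^{\spn D}$, so that $i'^*q^*=q^*i^*$.
\end{proof}

\subsection{The restriction morphism}
For $F'\preceq F$, the \emph{localized cohomology} is
\[
 \widetilde\CH_{F',F}\coloneqq\CH_{F'}[e_{F',F}^{-1}],\qquad e_{F',F}\coloneqq\Eu(V^F/V^{F'})\in R^{\sfW^{F'}} .
\]
For $C\preceq F$ we have $e_{\spn C,F}=v_{C,F}\,v_{-C,F}$. The \emph{restriction morphism} is
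\[
 \Res_F^C\coloneqq\frac{g_{C,F}}{v_{C,F}}\,i^*=k_{C,F}^{-1}\,i^*\colon\CH_F\longrightarrow\widetilde\CH_{\spn C,F} .
\]
In \cite[\S6.2]{hennecart} it is also written as $k_{C,F}^{-1}(q^*)^{-1}p^*$, using the induction diagram of $-C$. This is the same map, since the inclusion of $[V^{\spn C}/G^{\spn C}]$ is a section of $q$.

\section{Cohomological Mackey formula}
\label{section:mackey}

\subsection{The braiding operators}
Let $A,A'\preceq F$ be cells with the same span. The same roots vanish on both, so $g_{A,F}=\pm g_{A',F}$. The \emph{braiding operator} $\tau_{A,F}^{A',F}$ is the automorphism of $\widetilde\CH_{\spn A,F}$ given by multiplication by
\[
 \frac{k_{A,F}}{k_{A',F}}=\pm\frac{v_{A,F}}{v_{A',F}} .
\]
When $F$ is the common kernel $F_0$ of all the weights, it is written $\tau_A^{A'}$.

\subsection{The terms of the formula}
Fix $C,C'\preceq F$ and put $F'=\spn{C'}$. For a cell $D\preceq F$, put
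\[
 \hD\coloneqq C'\circ D,\qquad n_D\coloneqq\frac{v_{D,F}}{v_{\hD,F'}}\cdot\frac{g_{\hD,F}}{g_{D,F}} .
\]
The first fraction is a polynomial by Proposition~\ref{proposition:torus}. So is the second, because a pair of roots $\pm\alpha$ that is nonzero on $D$ is nonzero on $\hD$. For $y\in\sfW^{F'}$ we have
\begin{equation}
\label{equation:equivariance}
 y\hD=\widehat{yD},\qquad y\,n_D=n_{yD} .
\end{equation}
By \eqref{equation:stabilizer}, $n_D$ is therefore $\sfW^{\spn{\hD}}$-invariant, and it acts on $\CH_{\spn{\hD}}$. Using \eqref{equation:multiplicativity} twice, we get
\[
 \tau_{D\circ C',F}^{\hD,F}\circ\Res_{\spn D}^{D\circ C'}
 =\frac{k_{D\circ C',F}}{k_{\hD,F}\,k_{D\circ C',\spn D}}\,i^*
 =\frac{k_{D,F}}{k_{\hD,F}}\,i^*
 =\frac{n_D}{v_{C',F}}\,i^* .
\]
This map takes values in $\CH_{\spn{\hD}}[e_{F',F}^{-1}]$. As in \cite{hennecart}, the morphism $\Ind_{\hD}^{F'}$ is extended to that module by $R^{\sfW^{F'}}$-linearity. Thus
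\begin{equation}
\label{equation:term}
 \Ind_{\hD}^{F'}\circ\,\tau_{D\circ C',F}^{\hD,F}\circ\Res_{\spn D}^{D\circ C'}
 =\frac{1}{v_{C',F}}\,\Ind_{\hD}^{F'}\bigl(n_D\,i^*(-)\bigr)\colon\CH_{\spn D}\longrightarrow\widetilde\CH_{F',F} .
\end{equation}

\begin{remark}
Put $E=\spn{\hD}$. It makes no difference whether $\CH_E[e_{F',F}^{-1}]$ is regarded as an abstract localization or as a submodule of $\widetilde\CH_{E,F}$, by the usual Atiyah--Bott argument. Indeed, let $\alpha$ be a weight that is nonzero on a cocharacter $\lambda\in E$. The image of $\lambda$ acts trivially on $V^E$, and splitting it off from $T$ gives $\CT_E=M[u]$ for some module $M$. As a polynomial in $u$, the weight $\alpha$ has a nonzero rational leading coefficient, so it acts injectively. This remark plays no role in the proof below.
\end{remark}

\subsection{Mackey formula}

\begin{theorem}[Mackey formula]
\label{theorem:mackey}
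Let $C,C'\preceq F$. As morphisms $\CH_{\spn C}\to\widetilde\CH_{\spn{C'},F}$,
\[
 \Res_F^{C'}\circ\Ind_C^F=\sum_{w\in\sfW^{\spn{C'}}\backslash\sfW^F/\sfW^{\spn C}}
 \Ind_{C'\circ\dot wC}^{\spn{C'}}\circ\,\tau_{\dot wC\circ C',F}^{C'\circ\dot wC,F}\circ\Res_{\spn{\dot wC}}^{\dot wC\circ C'}\circ\,\dot w .
\]
Each term is independent of the representative $\dot w\in\sfW^F$ of the double coset $w$.
\end{theorem}

\begin{proof}
Let $a\in\CH_{\spn C}$. By \eqref{equation:term} and the definition of $\Res_F^{C'}$, it suffices to prove the identity
\begin{equation}
\label{equation:unlocalized}
 g_{C',F}\;i^*\Ind_C^F(a)=\sum_{w\in\sfW^{F'}\backslash\sfW^F/\sfW^{\spn C}}\Ind_{C'\circ\dot wC}^{F'}\bigl(n_{\dot wC}\;i^*(\dot wa)\bigr)
\end{equation}
in $\CH_{F'}$, and to divide it by $v_{C',F}$. By Lemma~\ref{lemma:flag}(a) for $G^{F'}$, we may check \eqref{equation:unlocalized} in $\CT_{F'}$ after multiplying by $\delta_{F'}$. The product $\delta_{F'}\,g_{C',F}$ contains one root from each pair of opposite roots of $G^F$, so we take it as $\delta_F$.

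For a coset $x\in\sfW^F/\sfW^{\spn C}$, put $D=xC$ and
\[
 t_x\coloneqq\frac{\delta_F}{g_{D,F}}\cdot\frac{v_{D,F}}{v_{\hD,F'}}\;J_{\hD}^{F'}\bigl(i^*(xa)\bigr)
 =\frac{\delta_{F'}}{g_{\hD,F'}}\;J_{\hD}^{F'}\bigl(n_D\,i^*(xa)\bigr)\in\CT_{F'} .
\]
All three fractions are polynomials. The two expressions agree because $J_{\hD}^{F'}$ is $R$-linear and $g_{\hD,F}=g_{C',F}\,g_{\hD,F'}$. By Propositions~\ref{proposition:shuffle} and~\ref{proposition:torus} and the first expression,
\begin{equation}
\label{equation:left}
 \delta_{F'}\,g_{C',F}\;i^*\Ind_C^F(a)=i^*\bigl(\delta_F\Ind_C^F(a)\bigr)=\sum_{x\in\sfW^F/\sfW^{\spn C}}t_x .
\end{equation}
Next let $\dot w\in\sfW^F$ and $D=\dot wC$. By Proposition~\ref{proposition:shuffle} for $\hD\preceq F'$, together with \eqref{equation:equivariance} and the second expression,
\begin{equation}
\label{equation:right}
 \delta_{F'}\Ind_{\hD}^{F'}\bigl(n_D\,i^*(\dot wa)\bigr)=\sum_{y\in\sfW^{F'}/\sfW^{\spn{\hD}}}t_{y\dot w} .
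\end{equation}
By \eqref{equation:stabilizer}, the group $\sfW^{\spn{\hD}}=\sfW^{F'}\cap\dot w\sfW^{\spn C}\dot w^{-1}$ is the stabilizer in $\sfW^{F'}$ of the coset $\dot w\sfW^{\spn C}$. So \eqref{equation:right} is the sum of the $t_x$ over the $\sfW^{F'}$-orbit of this coset. Summing over all orbits gives \eqref{equation:left}, which proves \eqref{equation:unlocalized}. Since \eqref{equation:right} depends only on the orbit, Lemma~\ref{lemma:flag}(a) also gives the last assertion.
\end{proof}

\begin{corollary}
\label{corollary:threecells}
Let $C,C'\preceq C''$ be three cells. Then
\[
 \Res_{\spn{C''}}^{C'}\circ\Ind_C^{\spn{C''}}=\sum_{w\in\sfW^{\spn{C'}}\backslash\sfW^{\spn{C''}}/\sfW^{\spn C}}
 \Ind_{C'\circ\dot wC}^{\spn{C'}}\circ\,\tau_{\dot wC\circ C'}^{C'\circ\dot wC}\circ\Res_{\spn{\dot wC}}^{\dot wC\circ C'}\circ\,\dot w .
\]
\end{corollary}

\begin{proof}
Take $F=\spn{C''}$ in Theorem~\ref{theorem:mackey}, and let $A$ be $\dot wC\circ C'$ or $C'\circ\dot wC$. Since $\dot w$ fixes $C''$, we have $A\preceq C''$, and so $A=C''\circ A$. By \eqref{equation:multiplicativity}, $k_{A,F_0}=k_{C'',F_0}\,k_{A,F}$. The factor $k_{C'',F_0}$ is the same for both cells, so the braidings relative to $F_0$ and to $F$ are multiplication by the same fraction.
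\end{proof}

\section{Examples}
\label{section:examples}
In both examples, $T'$ is trivial and $F=\{0\}$.

\subsection{A potential with torsion}
We take the model of \cite[Remark~7.8]{hennecart}: the group $G=\mathrm{SL}_2$ acts on $2\times2$ matrices by left multiplication and $f=(\det-1)^2$. The vanishing cycles are a shifted constant sheaf of rank one on the free orbit $\{\det=1\}$. Up to this shift,
\[
 \CH_F=\BoQ\ \subset\ \CT_F=\HO^*(G/T)=\BoQ[x]/(x^2),\qquad\delta_F=2x .
\]
Inverting $\delta_F$ kills both spaces, and so does multiplying by $\delta_F^2$. Multiplication by $\delta_F$ itself maps $\CH_F$ isomorphically onto $\BoQ x$. Thus Lemma~\ref{lemma:flag}(a) fails for higher powers of $\delta$, and it matters that the proof of Theorem~\ref{theorem:mackey} uses only one factor.

\subsection{The standard representation of \texorpdfstring{$\mathrm{GL}_2$}{GL2}}
Let $G=\mathrm{GL}_2$, $V=\BoC^2$ and $f=0$, so that $R=\BoQ[x_1,x_2]$. Let $C$ and $C'$ be the cells containing $(-1,1)$ and $(1,-1)$. They are exchanged by $\sfW$, and
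\[
 v_{C,F}=x_1,\qquad v_{C',F}=x_2,\qquad g_{C,F}=x_1-x_2=-g_{C',F} .
\]
For $D=C$ and $D=C'$ we have $\hD=C'$. Hence $n_C=-x_1$ and $n_{C'}=x_2$, and \eqref{equation:unlocalized} reads
\[
 (x_2-x_1)\Ind_C^F(a)=x_2\,a(x_2,x_1)-x_1\,a(x_1,x_2).
\]
Dividing by $x_2$ gives $\Res_F^{C'}\Ind_C^F(a)=a(x_2,x_1)-\frac{x_1}{x_2}a(x_1,x_2)$, in agreement with the direct computation in \cite[\S9.1]{hennecart}.

\end{document}
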